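\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Nonstandard Large and Moderate Deviations for the Laguerre Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large and moderate deviation principles of G\"otz and Nagel for the weighted spectral measure of the Laguerre ensemble with a superlinear parameter. Both rate functions are identified through one formula, the Schur complement of the first entry of a Jacobi matrix. Its logarithm gives the large deviation rate, and its linear part gives the moderate deviation rate. The proof uses only the tridiagonal model and textbook results. In particular, the Killip--Simon sum rule is derived rather than quoted. The central limit theorem and the results for the alternative centering follow in a few lines.
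\end{abstract}

\section{Introduction}

For $\beta>0$ and $\gamma>(n-1)\beta/2$, the Laguerre ensemble of size $n$ is the law on $(0,\infty)^n$ with density proportional to
\begin{align}\label{eq:density}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n\lambda_i^{\gamma-(n-1)\beta/2-1}e^{-\lambda_i/2}.
\end{align}
It includes the eigenvalue distributions of Gaussian sample covariance matrices. When $\gamma=\gamma_n\gg n$, the standardized eigenvalues resemble those of the Gaussian ensemble. Convergence to the semicircle law goes back to \cite{BY88}, and \cite{JL15} obtained a large deviation principle (LDP) for the empirical measure when $\gamma_n\gg n^2$.

The weighted spectral measure puts Dirichlet weights on the eigenvalues. For $\gamma_n$ of order $n$, its large deviations were found in \cite{GR11,GNR16} and its moderate deviations in \cite{Nag13a}. Nonstandard scalings of the Jacobi ensemble are treated in \cite{Nag13b}. G\"otz and Nagel \cite{GN25} proved an LDP for the Laguerre spectral measure in the whole range $\gamma_n\gg n$. They also proved a moderate deviation principle (MDP) and a central limit theorem (CLT), both shifted by a signed measure. We know of no other proof of their theorems.

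This paper proves all of these results, under the same hypotheses, with fewer steps and fewer tools. As in \cite{GR11,GN25}, we start from the tridiagonal model of \cite{DE02}. The main task is then to express the rate functions in terms of measures. For the LDP, \cite{GN25} quotes the sum rule of Killip and Simon \cite{KS03}. For the MDP, it combines the delta method of \cite{GZ11}, a Jacobian matrix from \cite{DN12}, a covariance identity from \cite{Nag13a} and computations with binomial coefficients. We use none of these. They are replaced by the Schur complement formula \eqref{eq:schur}. One contour integral of its logarithm gives the sum rule. A comparison of coefficients shows that the $k$-th Chebyshev moment equals the $k$-th centered Jacobi coefficient up to terms of higher order, so that no matrix has to be computed or inverted. On the probabilistic side, a single one-dimensional Laplace transform serves for all the theorems.

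Several ideas come from earlier work. Proving the sum rule by removing one row at a time and concluding by semicontinuity is the method of \cite{KS03,SZ03,Sim04}. The boundedness of the argument of a Stieltjes transform is exploited in \cite{Sim04}, together with a factorization by Blaschke products. The recent paper \cite{Mis26} replaces that factorization by a computation on Joukowski ellipses. We avoid it too, by means of the classical $L^2$ identity for conjugate functions. Expanding moments as polynomials in the matrix entries is the approach of \cite{Duy18} to the CLT. Finally, the linear term in our Lemma \ref{lem:linear} is equivalent to the matrix identities of \cite{DN12,Nag13a}, and the gain is its direct proof.

The theorems are stated in Section \ref{sec:results}. Section \ref{sec:tri} sets up the tridiagonal model, and Section \ref{sec:proofs} gives the proofs.

\section{Results}\label{sec:results}

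The four theorems below are those of \cite{GN25}. Throughout, $\beta>0$ is fixed, $\gamma_n/n\to\infty$, and
\[
N=n\beta/2,\qquad \varepsilon_n=\sqrt{N/\gamma_n}\longrightarrow0 .
\]
Let $(\lambda_1,\dots,\lambda_n)$ have the law \eqref{eq:density} with $\gamma=\gamma_n$, and let $(w_1,\dots,w_n)$ be an independent Dirichlet vector with all parameters $\beta/2$. The weighted spectral measure is
\[
\mu_n=\sum_{i=1}^n w_i\delta_{\tilde\lambda_i},\qquad
\tilde\lambda_i=\frac{\lambda_i-2\gamma_n}{\sqrt{2\gamma_nn\beta}}=\frac{\lambda_i/2-\gamma_n}{\sqrt{\gamma_nN}} .
\]
It takes values in the space $\mathcal M_1^c$ of compactly supported probability measures on $\RR$, which carries the weak topology. Sequence spaces carry the product topology.

\subsection{Nonstandard large deviations}

Random variables $X_n$ satisfy the LDP with speed $b_n\to\infty$ and good rate function $I$ if the sets $\{I\le c\}$ are compact and, for every Borel set $B$,
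\[
-\inf_{B^\circ}I\le\liminf_{n\to\infty}\frac{\log P(X_n\in B)}{b_n}\le\limsup_{n\to\infty}\frac{\log P(X_n\in B)}{b_n}\le-\inf_{\overline B}I .
\]
Let $\musc$ be the semicircle law, with density $f_{\mathrm{sc}}(x)=\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$, and let $\mathcal K$ denote relative entropy. For $\mu\in\mathcal M_1^c$ put
\[
\mathcal E(\mu)=\sum_{\lambda\in\supp\mu,\ |\lambda|>2}\mathcal F(\lambda),\qquad
\mathcal F(x)=\int_2^{|x|}\sqrt{y^2-4}\,dy,
\]
where the sum is the supremum of its finite subsums.

\begin{thm}\label{thm:LDP}
The measures $\mu_n$ satisfy the LDP in $\mathcal M_1^c$ with speed $N$ and good rate function
\[
\mathcal I(\mu)=\mathcal K(\musc|\mu)+\mathcal E(\mu).
\]
\end{thm}

If $\supp\mu$ does not contain $[-2,2]$, the first term is infinite. If it has uncountably many points outside $[-2,2]$, the second term is infinite. Thus $\mathcal I$ is the rate function of \cite{GN25}, where these two cases are assigned the value $+\infty$ by definition.

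\subsection{Nonstandard moderate deviations}

Let $q_0,q_1,\dots$ be the orthonormal polynomials of $\musc$. For a signed measure $\nu$, write $m(\nu)=(\int x^k\,d\nu)_{k\ge1}$. For $m\in\RR^\NN$, let $\sigma_m$ be any signed measure of total mass zero with moment sequence $m$. Such a measure exists \cite{Boa39}, but it serves only as notation: the integral of a polynomial against $\sigma_m$ is a fixed linear combination of entries of $m$. For $\xi\ge0$ define
\[
d\rho_\xi(x)=\frac{\xi}{2\pi}\,\frac{x(x^2-3)}{\sqrt{4-x^2}}\,\one_{(-2,2)}(x)\,dx .
\]

\begin{thm}\label{thm:MDP}
Let $b_n\to\infty$, $b_n/n\to0$ and $N/\sqrt{b_n\gamma_n}\to\xi\in[0,\infty)$, and set $\nu_n=\sqrt{N/b_n}\,(\mu_n-\musc)$. Then $m(\nu_n)$ satisfies the LDP in $\RR^\NN$ with speed $b_n$ and good rate function
\[
m\longmapsto\frac12\sum_{k=0}^\infty\Big(\int q_k\,d(\sigma_m-\rho_\xi)\Big)^2 .
\]
\end{thm}

\subsection{Nonstandard central limit theorem}

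\begin{thm}\label{thm:CLT}
If $N/\sqrt{\gamma_n}\to\zeta\in[0,\infty)$, then for every polynomial $p$,
\[
\sqrt N\int p\,d(\mu_n-\musc)\xrightarrow[n\to\infty]{d}
\mathcal N\Big(\int p\,d\rho_\zeta,\ \int p^2\,d\musc-\Big(\int p\,d\musc\Big)^2\Big).
\]
\end{thm}

\subsection{On an alternative centering}

Let $\hat\mu_n$ be defined like $\mu_n$, but with the eigenvalues centered at $2\gamma_n+n\beta$. Its atoms are the points $\tilde\lambda_i-\varepsilon_n$. Put $d\hat\rho_\xi(x)=-\xi x\,d\musc(x)$.

\begin{thm}\label{thm:alt}
Theorems \ref{thm:LDP}, \ref{thm:MDP} and \ref{thm:CLT} remain true when $\mu_n,\rho_\xi,\rho_\zeta$ are replaced by $\hat\mu_n,\hat\rho_\xi,\hat\rho_\zeta$.
\end{thm}

\section{Tridiagonal representations}\label{sec:tri}

\subsection{Jacobi matrices and spectral measures}

The facts in this subsection are classical, see \cite{Sim11}. Let $\mathcal R$ be the set of bounded real sequences $r=(r_1,r_2,\dots)$ with $r_{2k}\ge-1$ for all $k$. For $r\in\mathcal R$, consider the bounded self-adjoint operator
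\[
\mathcal J(r)=\begin{pmatrix}d_1&c_1&\\ c_1&d_2&\ddots\\ &\ddots&\ddots\end{pmatrix},
\qquad d_k=r_{2k-1},\quad c_k=\sqrt{1+r_{2k}},
\]
on $\ell^2$. Its spectral measure $\varphi(r)\in\mathcal M_1^c$ has the moments $\langle e_1,\mathcal J(r)^ke_1\rangle$. We have $\varphi(0)=\musc$. If $c_k=0$, then $\varphi(r)$ is the finitely supported spectral measure of the top $k\times k$ block. The map $\varphi:\mathcal R\to\mathcal M_1^c$ is onto, by the three-term recursion for orthogonal polynomials. It is also continuous. Indeed, each moment is a continuous function of finitely many $r_j$, and convergence of moments to those of a compactly supported law implies weak convergence.

Let $G_r(z)=\int(z-x)^{-1}\,d\varphi(r)(x)$, which is the first diagonal entry of $(z-\mathcal J(r))^{-1}$. Deleting the first row and column of $\mathcal J(r)$ replaces $r$ by $r'=(r_3,r_4,\dots)$. Primes will always refer to this operation. The Schur complement formula reads
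\begin{align}\label{eq:schur}
\frac1{G_r(z)}=z-r_1-(1+r_2)\,G_{r'}(z).
\end{align}
For $r=0$ we write $s=G_0(z)=\frac12(z-\sqrt{z^2-4})$. Here the root is holomorphic off $[-2,2]$ and asymptotic to $z$. Thus $z=s+1/s$, and $s=z^{-1}+O(z^{-3})$ at infinity.

The $q_k$ are the monic Chebyshev polynomials of the second kind:
\begin{align}\label{eq:cheb}
\sum_{k\ge0}q_k(x)s^k=\frac1{1-xs+s^2},\qquad q_k(2\cos\theta)=\sum_{j=0}^ke^{i(k-2j)\theta}.
\end{align}
Since $1-xs+s^2=s(z-x)$, we obtain for large $|z|$
\begin{align}\label{eq:M}
M_r:=\frac{G_r}{s}=\sum_{k\ge0}Q_k(r)s^k,\qquad Q_k(r):=\int q_k\,d\varphi(r).
\end{align}
The first coefficients are $Q_0=1$, $Q_1=r_1$ and $Q_2=r_1^2+r_2$.

\subsection{Random spectral measures}

Put $a_j=\gamma_n$ for odd $j$ and $a_j=N$ for even $j$. Let $g_1,\dots,g_{2n-1}$ be independent gamma variables of scale one, where $g_j$ has shape $a_j-\lfloor j/2\rfloor\beta/2$, and let $g_0=0$. We use the following theorem of Dumitriu and Edelman \cite{DE02}. The symmetric tridiagonal $n\times n$ matrix with diagonal entries $2(g_{2k-2}+g_{2k-1})$ and off-diagonal entries $2\sqrt{g_{2k-1}g_{2k}}$ has a spectral measure distributed as $\sum_iw_i\delta_{\lambda_i}$.

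Hence $\mu_n$ can be realized as the spectral measure of the matrix with
\[
d_k=\frac{g_{2k-2}+g_{2k-1}-\gamma_n}{\sqrt{\gamma_nN}},\qquad c_k^2=\frac{g_{2k-1}\,g_{2k}}{\gamma_nN}.
\]
Define a sequence $u^{(n)}$ with independent entries by
\[
u^{(n)}_j=\frac{g_j-a_j}{\sqrt{a_jN}}\quad(j<2n),\qquad u^{(n)}_{2n}=-1,\qquad u^{(n)}_j=0\quad(j>2n),
\]
and define $T:\RR\times\RR^\NN\to\RR^\NN$ by
\begin{align}\label{eq:T}
T_1(\varepsilon,u)=u_1,\qquad
\begin{aligned}
T_{2k}(\varepsilon,u)&=u_{2k}+\varepsilon u_{2k-1}(1+u_{2k}),\\
T_{2k+1}(\varepsilon,u)&=u_{2k+1}+\varepsilon(1+u_{2k})
\end{aligned}
\qquad(k\ge1).
\end{align}
Substitution gives
\begin{align}\label{eq:model}
\mu_n=\varphi(r^{(n)}),\qquad r^{(n)}:=T(\varepsilon_n,u^{(n)})\in\mathcal R .
\end{align}
The choice $u^{(n)}_{2n}=-1$ makes $c_n=0$, which cuts off the matrix after $n$ rows. Note that $T$ does not depend on $n$, and that $T(0,u)=u$.

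\section{Proofs}\label{sec:proofs}

\subsection{Overview and the probabilistic input}

We first prove limit theorems for $u^{(n)}$ and then push them through \eqref{eq:model}. The following textbook facts from \cite{DZ98} are used. All rate functions in them are good.

\begin{itemize}
\item[(A)] (G\"artner--Ellis, Theorem 2.3.6.) Let $X_n$ be real and $b_n^{-1}\log\EE e^{b_ntX_n}\to\Lambda(t)$ for all $t\in\RR$. If $\Lambda$ is finite near $0$, lower semicontinuous and essentially smooth, then $X_n$ satisfies the LDP with speed $b_n$, and the rate is the Legendre transform of $\Lambda$.
\item[(B)] (Products, Exercise 4.2.7 and Theorem 4.6.1.) If the entries of $X_n\in\RR^\NN$ are independent and satisfy LDPs with a common speed and rates $I_j$, then $X_n$ satisfies the LDP with rate $\sum_jI_j(x_j)$.
\item[(C)] (Contraction, Theorem 4.2.1, applied to the pair $(\theta_n,X_n)$.) Let $X_n$ satisfy the LDP with rate $I$, let $\theta_n\to\theta$ be deterministic vectors, and let $\Psi$ be continuous. Then $\Psi(\theta_n,X_n)$ satisfies the LDP with rate $y\mapsto\inf\{I(x):\Psi(\theta,x)=y\}$.
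\item[(D)] (Restriction, Lemma 4.1.5.) An LDP remains valid on a Borel subset that contains $\{I<\infty\}$ and almost surely contains every $X_n$.
\end{itemize}

Set $h(x,y)=\frac12x^2+y-\log(1+y)$ for $y>-1$ and $h(x,y)=\infty$ otherwise. Then $h\ge0$, and we define
\[
H(r)=\sum_{k\ge1}h(r_{2k-1},r_{2k}).
\]

\begin{lem}\label{lem:gamma}
Let $v^{(n)}=\sqrt{N/b_n}\,u^{(n)}$.
\begin{itemize}
\item[(a)] If $b_n=N$, then $v^{(n)}=u^{(n)}$ satisfies the LDP with speed $N$ and good rate function $H$.
\item[(b)] If $1\ll b_n\ll n$, then $v^{(n)}$ satisfies the LDP with speed $b_n$ and good rate function $\frac12\sum_jx_j^2$.
\item[(c)] If $b_n=1$, then $v^{(n)}$ converges in law to a sequence of independent standard normal variables.
\end{itemize}
\end{lem}

\begin{proof}
Fix $j$, let $2n>j$ and put $\tau=\sqrt{b_n/a_j}$. Then $b_nv^{(n)}_j=\tau(g_j-a_j)$, so
\[
\frac1{b_n}\log\EE e^{b_ntv^{(n)}_j}=-\frac{\tau t+\log(1-\tau t)}{\tau^2}+\frac{\lfloor j/2\rfloor\beta}{2b_n}\log(1-\tau t)
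\]
for $\tau t<1$. The left side is infinite for $\tau t\ge1$. In case (a) with $j$ even we have $\tau=1$. The limit is then $-t-\log(1-t)$ for $t<1$ and $\infty$ for $t\ge1$, and its Legendre transform is $h(0,\cdot)$. In every other case $\tau\to0$ and the limit is $t^2/2$. Now (A) and (B) give (a) and (b). Convergence of the moment generating functions and independence give (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:LDP} (LDP)}

Since $T$ is continuous and $T(0,u)=u$, Lemma \ref{lem:gamma}(a) and (C) show that $r^{(n)}$ satisfies the LDP with good rate function $H$. The set $\mathcal R$ is $\sigma$-compact and contains $\{H<\infty\}$, so by (D) the LDP holds in $\mathcal R$. Contracting by $\varphi$, we find that $\mu_n$ satisfies the LDP with speed $N$ and good rate function $\inf\{H(r):\varphi(r)=\mu\}$. As $\varphi$ is onto, it remains to prove the sum rule
\begin{align}\label{eq:sumrule}
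\mathcal I(\varphi(r))=H(r),\qquad r\in\mathcal R .
\end{align}
We first compute the effect of deleting one row and column.

\begin{lem}\label{lem:step}
If $r\in\mathcal R$ and $r_2>-1$, then $\mathcal I(\varphi(r))=h(r_1,r_2)+\mathcal I(\varphi(r'))$ in $[0,\infty]$.
\end{lem}

\begin{proof}
Write $\mu,\mu',G,G'$ for $\varphi(r),\varphi(r'),G_r,G_{r'}$. The support of $\mu$ has no accumulation point outside $[-2,2]$ if and only if $G$ is meromorphic on $\CC\setminus[-2,2]$. By \eqref{eq:schur}, this holds for both of $\mu,\mu'$ or for neither. If it holds for neither, then $\mathcal E(\mu)=\mathcal E(\mu')=\infty$ and we are done. So assume that it holds for both.

\emph{Step 1: the outliers.} Outside $[-2,2]$, the support points of $\mu$ are the poles of $G$. By \eqref{eq:schur}, those of $\mu'$ are the zeros of $G$. Let $x_1>x_2>\cdots$ be the poles in $(2,\infty)$, if there are any. The function $G$ is positive to the right of $\supp\mu$ and strictly decreasing on each interval free of $\supp\mu$. At each pole it jumps from $-\infty$ to $+\infty$. It therefore has exactly one zero $x_j'$ in $(x_{j+1},x_j)$. If there is a last pole $x_j$, then $G$ has at most one zero $x'_j$ in $(2,x_j)$, and we put $x_j'=2$ if it has none. Hence
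\[
\{x>2:G(x)<0\}=\bigcup_j(x_j',x_j),\qquad
\mathcal F(x_j)=\mathcal F(x_j')+\int_{x_j'}^{x_j}\sqrt{x^2-4}\,dx .
\]
The half-line $(-\infty,-2)$ is treated by reflection. Summing these nonnegative terms gives
\begin{align}\label{eq:outliers}
\mathcal E(\mu)=\mathcal E(\mu')+\int_A\sqrt{x^2-4}\,dx,\qquad A=\{x:|x|>2,\ xG(x)<0\}.
\end{align}

\emph{Step 2: boundary values.} Let $f,f'$ be the densities of the absolutely continuous parts of $\mu,\mu'$. By Fatou's theorem, $G(x)=\lim_{y\downarrow0}G(x+iy)$ exists and is finite for almost every $x$, with $\im G(x)=-\pi f(x)$. The same holds for $G'$, so \eqref{eq:schur} shows that $G(x)\neq0$ almost everywhere.

Both $G$ and $s$ map the upper half-plane into the lower one. Taking arguments in $[-\pi,0]$, we define on the upper half-plane the holomorphic function
\[
L=\log G-\log s .
\]
Then $|\im L|\le\pi$. Near infinity, \eqref{eq:M} gives
\begin{align}\label{eq:L}
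L=\log M_r=r_1s+\kappa s^2+O(s^3),\qquad \kappa=\tfrac12r_1^2+r_2 .
\end{align}
In particular $L^2=O(|z|^{-2})$, so $\int_\RR L(x+iy)^2\,dx=0$ for $y>0$ by Cauchy's theorem. Taking real parts, we get
\[
\int_\RR|L(x+iy)|^2\,dx=2\int_\RR\big(\im L(x+iy)\big)^2\,dx .
\]
The right side is bounded uniformly in $y$, because $|\im L(z)|\le C/(1+|z|)$. So the functions $L(\cdot+iy)$ are uniformly integrable on bounded intervals. As $y\downarrow0$, they converge there in $L^1$ to their almost everywhere limit $L(x)$. On $[-2,2]$ we have $|s|=1$, so the real part of $L(x)$ is $\log|G(x)|$, which is therefore integrable.

\emph{Step 3: the entropy.} The imaginary part of \eqref{eq:schur} on the real axis gives $f=(1+r_2)|G|^2f'$ almost everywhere. Since $\mathcal K(\musc|\mu)=\int\log(f_{\mathrm{sc}}/f)\,d\musc$, and likewise for $\mu'$, we obtain
\begin{align}\label{eq:entropy}
\mathcal K(\musc|\mu)=\mathcal K(\musc|\mu')-\log(1+r_2)-\int\log|G|^2\,d\musc .
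\end{align}
The last integral is finite, so this identity is also valid when the entropies are infinite.

\emph{Step 4: a contour integral.} Let $\Phi(z)=\sqrt{z^2-4}\,L(z)=(1/s-s)L(z)$. By \eqref{eq:L}, $\Phi$ has at infinity a Laurent series $r_1+\kappa/z+\cdots$ with real coefficients. Its integral over a large upper half-circle from $R$ to $-R$ thus has imaginary part $\pi\kappa$. Apply Cauchy's theorem on $\{|z|<R,\ \im z>y\}$ and let $y\downarrow0$. By Step 2,
\[
-\frac1\pi\int_{-R}^R\im\Phi(x)\,dx=\kappa .
\]
For $|x|<2$, the root has boundary value $i\sqrt{4-x^2}$, so $\im\Phi(x)=\sqrt{4-x^2}\,\log|G(x)|$. For $|x|>2$, the root equals $\sgn(x)\sqrt{x^2-4}$. There $G(x)$ is real almost everywhere and $s(x)$ has the sign of $x$, so $\im L(x)=-\pi\sgn(x)\one_A(x)$. Since $A\subset(-R,R)$ for large $R$, we conclude that
\begin{align}\label{eq:contour}
\int_A\sqrt{x^2-4}\,dx-\int\log|G|^2\,d\musc=\tfrac12r_1^2+r_2 .
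\end{align}
Adding \eqref{eq:outliers} and \eqref{eq:entropy} and inserting \eqref{eq:contour} proves the lemma.
\end{proof}

We now prove \eqref{eq:sumrule}. If some $r_{2k}=-1$, then $\varphi(r)$ has finite support and both sides are infinite. Otherwise, let $r_{[K]}=(r_1,\dots,r_{2K},0,0,\dots)$. Apply Lemma \ref{lem:step} $K$ times to $r$ and to $r_{[K]}$. Since $\mathcal I\ge0$ and $\mathcal I(\musc)=0$, this gives
\begin{align}\label{eq:sandwich}
\mathcal I(\varphi(r))\ \ge\ \sum_{k=1}^Kh(r_{2k-1},r_{2k})\ =\ \mathcal I(\varphi(r_{[K]})).
\end{align}
As $K\to\infty$, the sum tends to $H(r)$ and $\varphi(r_{[K]})\to\varphi(r)$ weakly. So \eqref{eq:sumrule} follows from \eqref{eq:sandwich} once we know that $\mathcal I$ is lower semicontinuous.

For the entropy, this follows from the variational formula \cite[Lemma 6.2.13]{DZ98}
\[
\mathcal K(\musc|\mu)=\sup_{\psi\in C_b(\RR)}\Big(\int\psi\,d\musc-\log\int e^\psi\,d\mu\Big).
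\]
For $\mathcal E$, choose finitely many points of $\supp\mu\setminus[-2,2]$ and small disjoint open intervals around them. Every measure close enough to $\mu$ gives positive mass to each interval, and so has a support point in it. Since $\mathcal F$ is continuous and nonnegative, $\mathcal E$ is lower semicontinuous. \qed

\subsection{Proof of Theorem \ref{thm:MDP} (MDP)}\label{sec:MDP}

Here we need only the linear part of \eqref{eq:schur}.

\begin{lem}\label{lem:linear}
For $k\ge1$, the difference $Q_k(r)-r_k$ is a polynomial in finitely many $r_j$ whose monomials all have degree at least two.
\end{lem}

\begin{proof}
We have $Q_1=r_1$ and $Q_2=r_1^2+r_2$. Multiplying \eqref{eq:schur} by $G_r=sM_r$ and using $z=s+1/s$ yields
\[
M_r-1=M_r\big[r_1s+r_2s^2+(1+r_2)s^2(M_{r'}-1)\big].
\]
For $k\ge3$, the coefficient of $s^k$ gives
\[
Q_k(r)=r_1Q_{k-1}(r)+r_2Q_{k-2}(r)+(1+r_2)\sum_{j=1}^{k-2}Q_j(r')\,Q_{k-2-j}(r).
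\]
By induction, the right side is a polynomial without constant term. Its only linear term is that of $Q_{k-2}(r')Q_0(r)$, namely $r'_{k-2}=r_k$.
\end{proof}

By \eqref{eq:T}, $T(\varepsilon,u)$ equals $u+\varepsilon\omega$ up to monomials of degree at least two in $(\varepsilon,u)$, where
\[
\omega=(0,0,1,0,1,0,1,\dots).
\]
By Lemma \ref{lem:linear}, the same is true of $(Q_k(T(\varepsilon,u)))_{k\ge1}$. Put $\eta_n=\sqrt{b_n/N}$ and $\xi_n=N/\sqrt{b_n\gamma_n}$, so that $(\varepsilon_n,u^{(n)})=\eta_n(\xi_n,v^{(n)})$. Since $\int q_k\,d\musc=0$ for $k\ge1$, we get from \eqref{eq:model} the exact identity
\begin{align}\label{eq:key}
\int q_k\,d\nu_n=\eta_n^{-1}Q_k\big(T(\eta_n\xi_n,\eta_nv^{(n)})\big)=v^{(n)}_k+\xi_n\omega_k+\eta_nP_k(\eta_n,\xi_n,v^{(n)}).
\end{align}
Here each $P_k$ is a polynomial in finitely many variables and does not depend on $n$. As $(\eta_n,\xi_n)\to(0,\xi)$, Lemma \ref{lem:gamma}(b) and (C) show that $(\int q_k\,d\nu_n)_{k\ge1}$ satisfies the LDP with speed $b_n$ and good rate function
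\[
y\longmapsto\frac12\sum_{k\ge1}(y_k-\xi\omega_k)^2 .
\]
To identify the shift, substitute $x=2\cos\theta$, so that $x(x^2-3)=2\cos3\theta$. By \eqref{eq:cheb}, and with $\omega_0=0$,
\begin{align}\label{eq:rho}
\int q_k\,d\rho_\xi=\frac{\xi}{2\pi}\int_{-\pi}^{\pi}\sum_{j=0}^ke^{i(k-2j)\theta}\cos3\theta\,d\theta=\xi\omega_k\qquad(k\ge0).
\end{align}
Finally, $m\mapsto(\int q_k\,d\sigma_m)_{k\ge1}$ is linear and lower triangular with unit diagonal, hence a homeomorphism of $\RR^\NN$. Its inverse carries the LDP to $m(\nu_n)$. The rate is the one stated, since the term $k=0$ there vanishes. \qed

\subsection{Proof of Theorem \ref{thm:CLT} (CLT)}

Use \eqref{eq:key} with $b_n=1$, so that $(\eta_n,\xi_n)\to(0,\zeta)$. By Lemma \ref{lem:gamma}(c) and the continuous mapping theorem, the variables $\sqrt N\int q_k\,d\mu_n$, $k\ge1$, converge jointly to independent $\mathcal N(\zeta\omega_k,1)$ variables. For $p=\sum_k\alpha_kq_k$, the limit in the theorem is therefore normal with mean $\zeta\sum_{k\ge1}\alpha_k\omega_k$ and variance $\sum_{k\ge1}\alpha_k^2$. By \eqref{eq:rho} and orthonormality, these are the stated values. \qed

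\subsection{Proof of Theorem \ref{thm:alt} (alternative centering)}

The new centering subtracts $\varepsilon_n$ from each diagonal entry. Thus $T$ is replaced by
\[
\hat T(\varepsilon,u)=T(\varepsilon,u)-\varepsilon\,(1,0,1,0,\dots).
\]
We still have $\hat T(0,u)=u$, while $\omega$ becomes $\hat\omega=(-1,0,0,\dots)$. Since $d\hat\rho_\xi=-\xi q_1\,d\musc$, orthonormality gives $\int q_k\,d\hat\rho_\xi=\xi\hat\omega_k$ for $k\ge0$, with $\hat\omega_0=0$. This takes the place of \eqref{eq:rho}, and the three proofs are otherwise unchanged. \qed

\end{document}
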